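\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\newcommand{\rmS}{\mathrm S}
\newcommand{\e}{\varepsilon}

\title[MMP and pseudo-effective tangent sheaves]{A short proof of the structure theorem for the MMP of varieties with pseudo-effective tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matsumura's theorem that the minimal model program reduces a projective klt variety with pseudo-effective tangent sheaf to a point or a Q-abelian variety. Pseudo-effectivity is carried through the program by summing metrics over a multisection. The last variety is identified by a local estimate for Lelong numbers, which follows from Cauchy's formula and Hadamard's inequality.
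\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Up to a finite \'etale cover, a smooth projective variety with nef tangent bundle is a Fano fibration over an abelian variety \cite{DPS94}. If the tangent bundle is only pseudo-effective, the same holds with rationally connected fibers \cite{HIM22}. Matsumura \cite{Mat23} found the counterpart of these results for klt varieties by running the minimal model program (MMP). Beyond the existence of Mori fiber spaces \cite{BCHM10}, his argument needs two facts:
\begin{itemize}
\item[(A)] the tangent sheaf remains pseudo-effective at each step of the MMP;
\item[(B)] a projective klt variety $X$ is Q-abelian if $T_X$ and $K_X$ are both pseudo-effective.
\end{itemize}

The known proofs of these facts are rather involved. In \cite{Mat23}, pseudo-effectivity is defined by singular Hermitian metrics. For (A), this definition is converted into a statement on global generation, using the Ohsawa--Takegoshi theorem on a resolution of a projectivized sheaf, and sections are then descended. For (B), the positivity of direct images gives $K_X\equiv0$, and a theorem of Gachet \cite{Gac} is applied inductively. That theorem rests on the decomposition theory of varieties with $K_X\equiv 0$, and it extends the work of H\"oring and Peternell \cite{HP19} on sheaves with stable symmetric powers. One can now also deduce (B) from \cite{GKP16} and the flatness criterion of Cao, Deng and Matsumura \cite{CDM26}. The latter uses Jordan--H\"older filtrations, Hermitian--Einstein metrics on singular spaces, and direct images twisted by multiplier ideals.

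The purpose of this paper is to prove (A) and (B) directly from the metric definition.

\subsection{Main result}

We prove the following result, which is \cite[Theorem 1.1]{Mat23}.

\begin{theo}\label{theo-main}
Let $X$ be a projective klt variety whose tangent sheaf is pseudo-effective. Then there is a finite sequence
$$
X=X_0\overset{\pi_0}{\dashrightarrow}X_0'\xrightarrow{f_0}X_1\overset{\pi_1}{\dashrightarrow}X_1'\xrightarrow{f_1}\cdots\overset{\pi_{N-1}}{\dashrightarrow}X_{N-1}'\xrightarrow{f_{N-1}}X_N
$$
with the following properties:
\begin{enumerate}
\item all $X_k$ and $X_k'$ are projective and klt, and have pseudo-effective tangent sheaf;
\item each $\pi_k$ is a birational map composed of divisorial contractions and flips;
\item each $f_k\colon X_k'\to X_{k+1}$ is a Mori fiber space;
\item $X_N$ is a point or is Q-abelian, that is, a quasi-\'etale quotient of an abelian variety.
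\end{enumerate}
\end{theo}

If $X$ is not $\mathbb Q$-factorial, the MMP $\pi_0$ is understood to start with a small $\mathbb Q$-factorialization. This convention is implicit in \cite{Mat23}, whose proof applies \cite[Corollary 1.3.3]{BCHM10}, a statement on $\mathbb Q$-factorial varieties (see also the introduction of \cite{MZ26}). Example~\ref{ex} shows that it cannot be avoided.

The proof goes as follows. For (A), we restrict the given metrics to a multisection and add them up over its sheets. For (B), we compare a metric on $\rmS^mE^*$ with its determinant, where $E$ is a vector bundle of rank $r$. If the induced metric on $\mathcal O_{\mathbb P(E)}(m)$ has Lelong number at least $\e m$ at some point, then the determinant has Lelong number of order at least $m^r$ (Lemma~\ref{lem-key}). When $c_1(E)=0$, the mass of the determinant is only of order $m^{r-1}$. Hence a pseudo-effective bundle with $c_1(E)=0$ is nef. On a cover of a general surface in $X$, this gives the vanishing of the second orbifold Chern class, and the singular version of Yau's theorem \cite{LT18} shows that $X$ is Q-abelian.

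The three substantial results that we quote are \cite{BCHM10}, \cite{LT18}, and the Demailly--Boucksom nefness criterion for line bundles. None of them concerns pseudo-effective sheaves of higher rank. We use no result of \cite{Mat23}, \cite{Gac}, \cite{HP19} or \cite{CDM26}.

Several ideas come from earlier work. The reduction to (A) and (B) is Matsumura's. Multisections are used to descend global generation in \cite[Proposition 2.6]{Mat23}, following \cite[Lemma 2.2]{EIM23}. The study of the second Chern class on a complete intersection surface follows \cite{HP19,Gac}. The nefness statement above is known (see \cite{CH19,HIM22,Wu22}), and \cite{CH19,Wu22} also approach it through Lelong numbers, which they control by intersection theory for currents of higher bidegree. To our knowledge, the new points are Lemma~\ref{lem-key}, which replaces that theory, and the descent of the metrics themselves in Proposition~\ref{prop-descent}.

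Section~\ref{Sec-2} recalls the definition of pseudo-effectivity and proves the nefness statement. Section~\ref{Sec-3} proves (A), (B) and Theorem~\ref{theo-main}.

\subsection*{Notation}
Varieties are irreducible and defined over $\mathbb C$. The tangent sheaf $T_X$ of a normal variety is the reflexive extension of $T_{X_{\reg}}$. K\"ahler forms on singular varieties have smooth local potentials, and $dd^c\log|z|$ is the Dirac mass on $\mathbb C$. Plurisubharmonic (psh) functions may be identically $-\infty$. If $\theta=dd^c\varphi$ locally, then $u$ is \emph{$\theta$-psh} when $u+\varphi$ is psh. For such a function $u\not\equiv-\infty$ on a manifold, the Lelong number $\nu(u,x)$ is the largest $c$ such that $u(z)\le c\log\|z-x\|+O(1)$ near $x$.

\section{Pseudo-effective sheaves and Lelong numbers}\label{Sec-2}

\subsection{Singular Hermitian metrics}

This subsection collects standard facts (see \cite{Rau15}). We work with dual metrics, because they are finite everywhere.

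\begin{defi}
Let $V$ be a vector bundle on a connected complex manifold $M$, and let $\theta$ be a smooth closed real $(1,1)$-form. A \emph{$\theta$-psh metric} on $V$ is a family of Hermitian seminorms $|\cdot|_x$ on the fibers $V_x$, definite for at least one $x$, such that $\log|v|$ is $\theta$-psh for every local holomorphic section $v$.
\end{defi}

We use two classical properties of psh functions. First, sums and averages of functions with psh logarithm again have psh logarithm. Second, by the Grauert--Remmert theorem \cite[Satz 4]{GR56}, a psh function defined outside an analytic subset of codimension at least $2$ in a normal space extends to the whole space. In particular, it is locally bounded above near that subset.

\begin{lemm}\label{lem-basic}
Let $V$ have rank $R$.
\begin{enumerate}
\item The logarithm of a $\theta$-psh metric is $\theta$-psh on the total space of $V$. Hence the metric pulls back to an $a^*\theta$-psh metric under any holomorphic map $a$ from a connected manifold whose image contains a point where the metric is definite.
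\item A $\theta$-psh metric induces an $R\theta$-psh metric on $\det V$. In particular, it is definite almost everywhere.
\item Let $B\subsetneq M$ be an analytic subset. A $\theta$-psh metric on $V|_{M\setminus B}$ extends to a $\theta$-psh metric on $V$ if it is locally bounded near $B$. This is automatic if $\codim B\geq2$.
\end{enumerate}
\end{lemm}

\begin{proof}
We work locally, so we may assume that $V$ is trivial and, after multiplying the metric by $e^\varphi$, that $\theta=0$.

(1) The norms of the constant sections are upper semicontinuous, hence locally bounded. Thus $(x,v)\mapsto\log|v|_x$ is upper semicontinuous. It is subharmonic on every complex line, since such a line lies in a fiber or in the graph of a holomorphic section.

(2) Let $g$ be the matrix of the metric and $\rho_\e$ a radial smoothing kernel. The smooth psh metrics $g_\e:=g*\rho_\e+\e I$ decrease to $g$ as $\e\downarrow0$. They are Griffiths semi-negative, so $\log\det g_\e$ is psh. Hence so is the decreasing limit $\log\det g$.

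(3) For each local section $v$, the function $\log|v|$ extends to a psh function across $B$. The value of $|v|^2$ at $x\in B$ is the limit of its means over small balls centered at $x$. Since the metric is bounded, this limit depends only on $v(x)$, and it is a Hermitian form in $v(x)$.
\end{proof}

By (2), the $\theta$-psh metrics on $F^*$ are exactly the duals of the singular Hermitian metrics $h$ on $F$ with $\sqrt{-1}\Theta_h\geq-\theta\otimes\id$. Since $(\rmS^mF)^*\cong\rmS^mF^*$, we can state \cite[Definition 2.1]{Mat23} as follows.

\begin{defi}\label{def-psef}
Let $\mathcal E$ be a torsion-free sheaf on a normal projective variety $X$, and let $U\subset X_{\reg}$ be the open set where it is locally free. We call $\mathcal E$ \emph{pseudo-effective} if there is a K\"ahler form $\omega_X$ such that $\rmS^m\mathcal E^*|_U$ has an $\omega_X$-psh metric $|\cdot|_m$ for every $m\geq1$.
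\end{defi}

Once these metrics are fixed, we call a point of $U$ \emph{good} if all of them are definite there. Almost every point is good by Lemma~\ref{lem-basic}(2).

\subsection{Pseudo-effective bundles with vanishing first Chern class}

The following local estimate is the main point of the paper.

\begin{lemm}\label{lem-key}
Consider a $\theta$-psh metric on the trivial bundle with fiber $\rmS^m\mathbb C^r$ over a ball centered at $0\in\mathbb C^d$. Set $u(x,\xi):=\log|\xi^m|_x$ for $\xi\in\mathbb C^r$, and let $\delta(x)$ be the logarithm of the norm at $x$ of a fixed generator of $\det\rmS^m\mathbb C^r$. If $\nu(u,(0,\xi_0))\geq k$ for some $\xi_0\neq0$ and some integer $0\le k\leq m$, then
$$
\nu(\delta,0)\geq \frac{k^r}{r!}.
$$
\end{lemm}

\begin{proof}
Complete $\xi_0$ to a basis $\xi_0,\dots,\xi_{r-1}$ of $\mathbb C^r$, and expand
\begin{equation}\label{eq-expand}
(\xi_0+y_1\xi_1+\dots+y_{r-1}\xi_{r-1})^m=\sum_{\alpha\in\mathbb Z_{\geq0}^{r-1},\ |\alpha|\leq m}y^\alpha v_\alpha .
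\end{equation}
The vectors $v_\alpha$ form a basis of $\rmS^m\mathbb C^r$. Let $x\neq0$ be small. By assumption, on the torus $|y_1|=\dots=|y_{r-1}|=\|x\|$, the seminorm $|\cdot|_x$ of \eqref{eq-expand} is at most $C\|x\|^k$, with $C$ independent of $x$. Cauchy's formula on this torus gives
$$
|v_\alpha|_x\leq C\|x\|^{k-|\alpha|}.
$$
We use this bound for $|\alpha|<k$. For the other $\alpha$, we use only that $|v_\alpha|_x$ is bounded near $0$. Hadamard's inequality $|\bigwedge_\alpha v_\alpha|_x\leq\prod_\alpha|v_\alpha|_x$ then yields
$$
\nu(\delta,0)\geq\sum_{|\alpha|<k}(k-|\alpha|)=\#\{\beta\in\mathbb Z_{\geq0}^r : |\beta|<k\}=\binom{k+r-1}{r}\geq\frac{k^r}{r!}.
$$
This is the desired estimate.
\end{proof}

We combine this lemma with the following consequence of Demailly's regularization theorem \cite{Dem92}; see \cite[Definition 3.1 and Proposition 3.2]{Bou04}. Let $L$ be a line bundle on a projective manifold $P$ with K\"ahler form $\omega_P$. Suppose that $c_1(L)$ contains closed currents $T_m\geq-\e_m\omega_P$ such that $\e_m\to0$ and $\nu(T_m,q)\to0$ for each $q\in P$. Then $L$ is nef.

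\begin{prop}[{cf.\ \cite{CH19,HIM22,Wu22}}]\label{prop-nef}
Let $E$ be a pseudo-effective vector bundle on a smooth projective variety $M$. If $c_1(E)\equiv0$, then $E$ is nef.
\end{prop}

\begin{proof}
Take $\omega_M$-psh metrics $|\cdot|_m$ on $\rmS^mE^*$. Let $r$ be the rank of $E$ and $R_m\leq(m+1)^{r-1}$ that of $\rmS^mE$. Define $u_m$ and $\delta_m$ in local trivializations of $E^*$ as in Lemma~\ref{lem-key}. By Lemma~\ref{lem-basic}(2), the expression $dd^c\delta_m+R_m\omega_M$ defines a closed positive current on $M$. Its class is $c_1(\rmS^mE)+R_m\{\omega_M\}=R_m\{\omega_M\}$. Lelong numbers are bounded by a constant times the mass, so there is a constant $C$ such that
\begin{equation}\label{eq-mass}
\nu(\delta_m,x)\leq C(m+1)^{r-1}\quad\text{for all $x\in M$ and $m\geq1$}.
\end{equation}

Let $p\colon\mathbb P(E)\to M$ be the bundle of lines in $E^*$, and set $L:=\mathcal O_{\mathbb P(E)}(1)$. By Lemma~\ref{lem-basic}(1), the function $\xi\mapsto|\xi^m|_m^{1/m}$ on $L^*\subset p^*E^*$ is dual to a singular metric on $L$ whose curvature current $T_m$ satisfies $T_m\geq-(1/m)p^*\omega_M$. By homogeneity, its Lelong number at $q=(x,[\xi_0])$ is $\nu(u_m,(x,\xi_0))/m$.

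Fix $0<\e\leq1$. If $\nu(T_m,q)\geq\e$, then Lemma~\ref{lem-key} and \eqref{eq-mass} give
$$
\lfloor\e m\rfloor^r\leq r!\,C(m+1)^{r-1},
$$
which fails for large $m$. Thus $\nu(T_m,q)\to0$ for every $q$, and $L$ is nef.
\end{proof}

\section{Pseudo-effective tangent sheaves in the MMP}\label{Sec-3}

\subsection{Descent along birational maps and fibrations}

The next proposition proves (A). It applies to every surjective morphism and to every birational map whose inverse contracts no divisor.

\begin{prop}\label{prop-descent}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of normal projective varieties. Assume that $f$ restricts to a proper morphism $X^\circ\to Y^\circ$ of Zariski open sets, with $\codim(Y\setminus Y^\circ)\geq2$. If $T_X$ is pseudo-effective, then so is $T_Y$.
\end{prop}

\begin{proof}
We may assume that $\dim Y>0$ and that $Y^\circ$ is smooth. Fix $\omega_X$-psh metrics $|\cdot|_m$ on $\rmS^m\Omega_{X_{\reg}}$ and a good point $x_0\in X^\circ$ at which $f$ is a submersion. Cut $X$ by $\dim X-\dim Y$ general hyperplanes through $x_0$, take the component through $x_0$, and resolve its singularities and the indeterminacy of $f$ on it. This gives a smooth projective variety $Z$ and a morphism $a\colon Z\to X$ with $x_0\in a(Z)$, such that $b:=f\circ a\colon Z\to Y$ is a generically finite surjective morphism.

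Let $\omega_Y$ be the restriction to $Y$ of a Fubini--Study form. The class of $b^*\omega_Y$ is big. By Kodaira's lemma, after replacing $\omega_Y$ with a multiple, we find a quasi-psh function $\psi\leq0$ on $Z$, not identically $-\infty$, with
\begin{equation}\label{eq-psi}
b^*\omega_Y+dd^c\psi\geq a^*\omega_X.
\end{equation}
Choose a dense Zariski open set $Y'\subset Y^\circ$ over which $b$ is finite \'etale and such that $a(b^{-1}(Y'))\subset X^\circ\cap X_{\reg}$. None of these choices depends on $m$. For $y\in Y'$ and $\eta$ in the fiber of $\rmS^m\Omega_{Y'}$ at $y$, set
\begin{equation}\label{eq-trace}
\|\eta\|_{m,y}^2:=\sum_{z\in b^{-1}(y)}e^{2\psi(z)}\,|f^*\eta|^2_{m,a(z)}.
\end{equation}

We check that this is an $\omega_Y$-psh metric over $Y'$. For a local section $\eta$, the function $\psi+a^*\log|f^*\eta|_m$ is $b^*\omega_Y$-psh by \eqref{eq-psi}. Summing over the local sheets of $b$, we see that $\log\|\eta\|_m$ is $\omega_Y$-psh. Since $x_0\in a(Z)$, Lemma~\ref{lem-basic}(1) and (2) show that $|\cdot|_m$ is definite at $a(z)$ for almost every $z\in Z$. For almost every $z$, we also know that $\psi(z)$ is finite and that $f$ is a submersion at $a(z)$. Hence \eqref{eq-trace} is definite almost everywhere.

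It remains to extend the metric. Let $\eta$ be a section of $\rmS^m\Omega_{Y^\circ}$ near a compact set $K\subset Y^\circ$. The inverse image of $K$ in $X^\circ$ is compact, so $|f^*\eta|_m$ is bounded on its intersection with $X_{\reg}$ by the Grauert--Remmert theorem. Since $\psi\leq0$, the function $\|\eta\|_m$ is bounded on $K\cap Y'$. By Lemma~\ref{lem-basic}(3), the metric extends first to $Y^\circ$ and then to $Y_{\reg}$.
\end{proof}

\subsection{The outcome of the MMP}

We first recall how the second orbifold Chern class is computed (see \cite[Section 2]{LT18}). Let $X$ be a projective klt variety of dimension $n\geq2$, and let $H$ be a sufficiently ample divisor. Let $S$ be the intersection of $n-2$ general members of $|H|$. Then $S$ has quotient singularities and $S\cap X_{\sing}$ is finite. There is a finite cover $\gamma\colon\widehat S\to S$ by a normal surface such that $\widehat E:=(\gamma^*(T_X|_S))^{**}$ is locally free, and
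\begin{equation}\label{eq-c2}
\widehat c_2(T_X)\cdot H^{n-2}=c_2(\widehat E)/\deg\gamma.
\end{equation}
Lu and Taji, building on \cite{GKP16}, extended Yau's characterization of torus quotients as follows.

\begin{theo}[{\cite[Theorem 1.2]{LT18}}]\label{theo-LT}
A projective klt variety $X$ of dimension $n\geq 2$ is Q-abelian if $K_X\equiv0$ and $\widehat c_2(T_X)\cdot H^{n-2}=0$ for some ample divisor $H$.
\end{theo}

We can now prove (B).

\begin{prop}\label{prop-abel}
Let $X$ be a projective klt variety of dimension $n\geq1$. If $T_X$ and $K_X$ are pseudo-effective, then $X$ is Q-abelian.
\end{prop}

\begin{proof}
Fix $\omega_X$-psh metrics $|\cdot|_m$ on $\rmS^m\Omega_{X_{\reg}}$, and let $R_m$ be the rank of this bundle. The general complete intersections of a given type sweep out a set containing a dense Zariski open subset of $X$. We may therefore require a general complete intersection to contain a good point, and then all the metrics restrict to it by Lemma~\ref{lem-basic}(1).

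We first show that $K_X\equiv0$. Let $H_1,\dots,H_{n-1}$ be very ample, and let $C\subset X_{\reg}$ be a general complete intersection curve of this type containing a good point. Lemma~\ref{lem-basic}(2) on $C$ gives
$$
0\leq\deg(\rmS^mT_X|_C)+R_m\int_C\omega_X=R_m\Bigl(-\frac mn\,K_X\cdot C+\int_C\omega_X\Bigr).
$$
Letting $m\to\infty$, we get $K_X\cdot C\leq0$. As $K_X$ is pseudo-effective, it follows that $K_X\cdot H_1\cdots H_{n-1}=0$ for all choices of the $H_i$. Hence $K_X\equiv0$ by the Hodge index theorem (see \cite{Kle66}). This settles the case $n=1$.

Now let $n\geq2$. Take $S$, $\gamma$ and $\widehat E$ as in \eqref{eq-c2}, with $S$ containing a good point. Outside the finite set $\Sigma:=\widehat S_{\sing}\cup\gamma^{-1}(X_{\sing})$, we have $\widehat E=\gamma^*T_X$. If $\ell K_X$ is Cartier, the line bundles $(\det\widehat E)^{\otimes\ell}$ and $\gamma^*\mathcal O_X(-\ell K_X)$ thus agree outside $\Sigma$, and hence everywhere by normality. Therefore $c_1(\widehat E)\equiv0$.

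The given metrics pull back to $\gamma^*\omega_X$-psh metrics on $\rmS^m\widehat E^*$ over $\widehat S\setminus\Sigma$. By the Grauert--Remmert theorem, local frames of $\rmS^m\widehat E^*$ have bounded norm near $\Sigma$. Let $\sigma\colon M\to\widehat S$ be the minimal resolution, and set $E:=\sigma^*\widehat E$. These frames pull back to frames of $\rmS^mE^*$, so the metrics extend across $\sigma^{-1}(\Sigma)$ by Lemma~\ref{lem-basic}(3). The form $\sigma^*\gamma^*\omega_X$ is bounded above by a K\"ahler form on $M$, so $E$ is pseudo-effective.

By Proposition~\ref{prop-nef}, the bundle $E$ is nef. A nef bundle on a smooth projective surface satisfies $0\leq c_2\leq c_1^2$ (see \cite[Corollary 2.6]{DPS94}). Hence $c_2(\widehat E)=c_2(E)=0$, and we conclude by \eqref{eq-c2} and Theorem~\ref{theo-LT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
We argue by induction on $\dim X$. If $X$ is a point or $K_X$ is pseudo-effective, we take $N=0$, using Proposition~\ref{prop-abel} in the second case.

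Otherwise, take a small $\mathbb Q$-factorialization of $X$ by \cite[Corollary 1.4.3]{BCHM10}; this is $X$ itself if $X$ is $\mathbb Q$-factorial. It is klt, and its canonical divisor is not pseudo-effective. By \cite[Corollary 1.3.3]{BCHM10}, finitely many divisorial contractions and flips lead from it to a $\mathbb Q$-factorial projective klt variety $X_0'$ with a Mori fiber space $f_0\colon X_0'\to X_1$. The base of such a Mori fiber space is again $\mathbb Q$-factorial and klt (see \cite[Proposition 3.36]{KM98} and \cite{Fuj99}).

The inverse of $\pi_0\colon X\dashrightarrow X_0'$ contracts no divisor. Proposition~\ref{prop-descent}, applied to $\pi_0$ and then to $f_0$, shows that $T_{X_0'}$ and $T_{X_1}$ are pseudo-effective. Since $\dim X_1<\dim X$, the induction hypothesis applies to $X_1$ and gives the rest of the sequence.
\end{proof}

The following example is not used in the proof. It shows that the convention stated after Theorem~\ref{theo-main} is necessary.

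\begin{ex}\label{ex}
Let $W:=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(1)^{\oplus2})$. Let $t$ be its tautological class and $h$ the pull-back of the class of a line. The class $t$ defines a small contraction $W\to Y$ onto the cone over $\mathbb P^2\times\mathbb P^1$. Since $-K_W=3t+h$ is ample, $K_Y$ is not $\mathbb Q$-Cartier.

Let $V:=\mathbb P_W(\mathcal O\oplus\mathcal O(-K_W))$, with tautological class $s$. Then $-K_V=2s$, and the nef cone of $V$ is spanned by $h$, $t$ and $s$. The class $t+s$ defines a small crepant contraction $V\to X$ onto a toric klt variety. The vector fields of the torus action generically span $T_X$, so $T_X$ is pseudo-effective. The nef cone of $X$ is spanned by $t$ and $-K_X$. Hence the only $K_X$-negative extremal contraction is the Mori fiber space $X\to Y$, and its base is not klt.
\end{ex}

\end{document}
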